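\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\R{{\mathbf{R}}}
\renewcommand\H{{\mathbf{H}}}
\renewcommand\S{{\mathcal{S}}}
\newcommand\K{{\mathcal{K}}}
\newcommand\T{{\mathrm{T}}}
\newcommand\Dil{\operatorname{Dil}}
\newcommand\Trans{\operatorname{Trans}}
\newcommand\Rev{\operatorname{Rev}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Energy{{\dot{\mathcal{H}}^1}}
\newcommand\eps{{\varepsilon}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[Rigidity of almost periodic wave maps]{Global regularity of wave maps to hyperbolic spaces. A short proof of the rigidity step}
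\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao deduced large energy global regularity for wave maps from $\R^{1+2}$ to hyperbolic space from five claims about an abstract energy space. We give a short proof of this implication. A tensor virial identity shows that almost periodic solutions cannot concentrate to a point at two different times. Rescaling at infinity twice then produces a self-similar solution. The argument needs no normalised ancient solutions, flux estimates or Lorentz transformations, and it has no lightlike case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Wave maps}

The purpose of this paper is to simplify the proof of the main theorem of \cite{tao3}. We start by recalling its setting.

Give $\R^{1+2}$ the metric $g=-dt^2+dx^2$, which we use to raise and lower Greek indices and to take traces. Let $\H$ be hyperbolic $m$-space, realised as a hyperboloid in $\R^{1+m}$. A \emph{classical wave map} on a time interval $I$ is a smooth solution $\phi:I\times\R^2\to\H$ of $(\phi^*\nabla)^\alpha\partial_\alpha\phi=0$ that is Schwartz in space modulo a constant. Its data $\phi[t]:=(\phi(t),\partial_t\phi(t))$ lie in the space $\S$ of \emph{classical data} $(\phi_0,\phi_1)$, in which $\phi_0:\R^2\to\H$ is Schwartz modulo a constant and $\phi_1$ is a Schwartz section of $\phi_0^*T\H$.

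The equation is invariant under time translation, and under the maps $\Trans_y$, $\Dil_\lambda$, $\Rev$ that send $\phi(t,x)$ to
$$\phi(t,x-y),\qquad \phi(t/\lambda,x/\lambda),\qquad \phi(-t,x)$$
respectively. These three maps also act on $\S$, by restriction to $t=0$.

Write $\Gamma_{\alpha\beta}:=\langle\partial_\alpha\phi,\partial_\beta\phi\rangle$. The \emph{stress-energy tensor} $\T:=\Gamma-\frac12 g\tr\Gamma$ of a classical wave map satisfies $\partial_\alpha\T^{\alpha\beta}=0$. Since $\Gamma=\T-g\tr\T$, for any vector field $X$ we have
\begin{equation}\label{square}
|X\phi|^2=\T_{\alpha\beta}X^\alpha X^\beta-g(X,X)\tr\T.
\end{equation}
When only $\T$ is available, \eqref{square} is the definition of $|X\phi|^2$. We denote the energy and momentum densities by $e:=\T^{00}$ and $p:=(\T^{01},\T^{02})$. The \emph{energy} is $\int e\,dx$.

\subsection{The global regularity conjecture}

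We keep the name that the following statement has in \cite{tao3}, although it is now a theorem.

\begin{conjecture}[Global regularity]\label{conj}
Each element of $\S$ is the data at time $0$ of exactly one classical wave map on $\R\times\R^2$.
\end{conjecture}

Tao proved this in the series \cite{tao3,tao4,tao5,tao6,tao7}. Sterbenz and Tataru \cite{st1,st2} proved large data regularity for a general class of targets, by way of a theorem on energy dispersed solutions. Krieger and Schlag \cite{ks} treated $m=2$ by adapting the scheme of Kenig and Merle \cite{km}. We use none of these results.

The only fact about wave maps that we import is classical uniqueness: two classical wave maps on the same interval that have the same data at one time are equal (see e.g.\ \cite{ss}).

\subsection{Claims}

The main theorem of \cite{tao3} has five hypotheses, whose verification is the subject of \cite{tao4,tao5,tao6,tao7}. We restate them here, leaving out some clauses of the first that we shall not need.

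\begin{claim}[Energy space]\label{space}
There are a metric space $\Energy$ and a map $\iota:\S\to\Energy$ with dense image, through which $\Trans_y$, $\Dil_\lambda$, $\Rev$ extend to a continuous action by isometries, and $\T$ extends to a continuous map from $\Energy$ to $L^1(\R^2)$.
\end{claim}

\begin{claim}[Local well-posedness]\label{lwp}
To each $t_0\in\R$ and $\Phi\in\Energy$ is associated a \emph{maximal development} $\phi:I\to\Energy$, with $\phi[t_0]=\Phi$, such that:
\begin{itemize}
\item[(i)] The \emph{lifespan} $I$ is an open interval containing $t_0$.
\item[(ii)] $\phi$ is continuous.
\item[(iii)] If $\Phi=\iota(\tilde\Phi)$, then $\phi[t]=\iota(\tilde\phi[t])$ for a classical wave map $\tilde\phi$ on $I$ with $\tilde\phi[t_0]=\tilde\Phi$.
\item[(iv)] If $\Phi_n\to\Phi$, then on each compact subinterval of $I$ the maximal developments of $\Phi_n$ are eventually defined and converge uniformly to $\phi$.
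\item[(v)] If $t_n\in I$ tends to a finite endpoint of $I$, then $\phi[t_n]$ does not converge.
\end{itemize}
\end{claim}

By (iii) and classical uniqueness, Conjecture \ref{conj} is a consequence of

\begin{conjecture}[Global well-posedness]\label{conj2}
All maximal developments have lifespan $\R$.
\end{conjecture}

\begin{definition}[Types of solution]
A \emph{solution} is the restriction of a maximal development to an interval. A solution $\phi$ is
\begin{itemize}
\item \emph{almost periodic} if there are a compact set $K\subset\Energy$ and functions $N(t)>0$, $x(t)\in\R^2$ with $\Dil_{N(t)}\Trans_{-x(t)}(\phi[t])\in K$ for all $t$;
\item \emph{travelling} with velocity $v$ if $|(\partial_t+v\cdot\nabla)\phi|^2\equiv0$;
\item \emph{self-similar} if $|(t\partial_t+x\cdot\nabla)\phi|^2\equiv0$ and $\T=0$ for $|x|>|t|$.
\end{itemize}
\end{definition}

\begin{claim}[Minimal counterexample]\label{minimal}
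If Conjecture \ref{conj2} is false, then some maximal development of non-zero energy is almost periodic.
\end{claim}

\begin{claim}[Liouville theorems]\label{liouville}
An almost periodic solution has zero energy if either
\begin{itemize}
\item[(i)] it is defined on $\R$ and is travelling with a velocity $|v|<1$; or
\item[(ii)] it is defined on $(-\infty,0)$ and is self-similar.
\end{itemize}
\end{claim}

\begin{claim}[Non-degeneracy]\label{nondeg}
Let $\omega,\omega^\perp$ be an orthonormal basis of $\R^2$. An element of $\Energy$ for which $|(\partial_t+\omega\cdot\nabla)\phi|^2$ and $|\omega^\perp\cdot\nabla\phi|^2$ both vanish has zero energy.
\end{claim}

\subsection{Main result}

We shall prove the following theorem of Tao \cite{tao3}.

\begin{theorem}\label{main}
Claims \ref{space}, \ref{lwp}, \ref{minimal}, \ref{liouville} and \ref{nondeg} together imply Conjecture \ref{conj2}, and therefore Conjecture \ref{conj}.
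\end{theorem}

Here is an outline. Suppose that $\phi$ is almost periodic with energy $E>0$, and let $v$ be its momentum divided by $E$. Claim \ref{nondeg} gives $|v|<1$ at once. Rather than follow $N(t)$ and $x(t)$ in time, we use a simple dichotomy: translates and dilates of $K$ that do not escape to infinity either converge or concentrate to a point, after passing to a subsequence.

The key step is Proposition \ref{twice}, which says that concentration cannot occur at two different times. If it did, the time average of $\int\T^{\alpha\beta}\,dx$ would approach $EV^\alpha V^\beta$, where $V=(1,v)$. The right-hand side of \eqref{square} with $X=V$ vanishes on this tensor, and we would obtain a travelling solution.

This proposition rules out a bounded lifespan. On an unbounded lifespan it shows that the rescalings of $\phi$ at infinity are precompact. A limit of these rescalings is supported in a light cone, where the Morawetz estimate reduces to a single identity. A second rescaling then gives a self-similar solution.

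\begin{remark}[Sources]
The general strategy is that of \cite{tao3}. From there we also take the use of the maximal function to select times, and the transport identity in Lemma \ref{notravel}.

The closest precedent for Proposition \ref{twice} is the work of Duyckaerts, Kenig and Merle on the focusing semilinear wave equation \cite{dkm1}, \cite[Section 2]{dkm2}. They identify the velocity as momentum over energy, and use virial identities to exclude a bounded lifespan and to extract travelling waves. The tensor form of the virial identity goes back to von Laue \cite{laue}.

The Morawetz multiplier is due to Grillakis \cite{grillakis}. The device of shifting its vertex appears in \cite{km,st2}, and a fixed shift is used near infinite time in \cite{dkm3}. Our contribution is the way these tools are combined.
\end{remark}

\begin{remark}[Comparison]
The proof in \cite{tao3} develops continuity properties of $N(t)$ and $x(t)$, constructs a normalised ancient solution, proves a Morawetz estimate with flux and exterior terms, and then treats self-similar, timelike and lightlike cases, each with its own stress-energy analysis. Here the first two steps and the lightlike case disappear, as do the error terms in the Morawetz estimate. Compactness in the self-similar case is a corollary of the timelike case.

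Unlike \cite{km}, we do not reduce to zero momentum by a Lorentz transformation, which the claims do not provide. The separate virial arguments of \cite{dkm2} for two, one or no finite endpoints, and the accompanying asymptotics of $x(t)$, are replaced by the one computation \eqref{virial}.
\end{remark}

\section{Basic theory}

The five claims are in force from now on. We first check that maximal developments behave like a flow.

\begin{lemma}[Uniqueness and symmetries]\label{flow}
A maximal development $\phi:I\to\Energy$ is the maximal development of $\phi[t_1]$ from time $t_1$, for every $t_1\in I$. Translations in time and space, dilations and time reversal send maximal developments to maximal developments.
\end{lemma}

\begin{proof}
Call a continuous curve $\phi:I\to\Energy$ on an open interval \emph{admissible} if it satisfies Claim \ref{lwp}(v) and is a locally uniform limit of curves $\iota(\phi_n[t])$, with $\phi_n$ classical wave maps. Maximal developments are admissible, by density and Claim \ref{lwp}, and the symmetries preserve admissibility. So it is enough to show that an admissible $\phi$ equals the maximal development $\psi:J\to\Energy$ of $\phi[t_1]$ from any $t_1\in I$.

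By (iii) and classical uniqueness, $\iota(\phi_n[t])$ agrees with the maximal development of $\iota(\phi_n[t_1])$ wherever both are defined. Hence $\phi=\psi$ on $I\cap J$ by (iv). By continuity and (v), neither interval contains an endpoint of the other, so $I=J$.
\end{proof}

We use this lemma freely below. Several algebraic facts extend from $\S$ to $\Energy$ by density. The matrix $\Gamma=\T-g\tr\T$ is positive semi-definite almost everywhere, with $\Gamma_{00}+\Gamma_{11}+\Gamma_{22}=2e$. For any orthonormal basis $\omega,\omega^\perp$,
\begin{equation}\label{null}
e-\omega\cdot p=\tfrac12|(\partial_t+\omega\cdot\nabla)\phi|^2+\tfrac12|\omega^\perp\cdot\nabla\phi|^2.
\end{equation}
Thus $|p|\le e$ and $\T=O(e)$. Time reversal changes the sign of $p$ and fixes the other components of $\T$, while
\begin{equation}\label{scale}
\T(\Trans_y\Dil_\lambda\Phi)(x)=\lambda^{-2}\,\T(\Phi)\Big(\frac{x-y}{\lambda}\Big).
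\end{equation}
Finally, since $\T$ is continuous, uniform convergence of solutions on a compact interval implies convergence of their stress-energy tensors in $C_tL^1_x$.

\begin{lemma}[Conservation and finite speed]\label{cons}
Let $\phi$ be a solution on $[a,b]$. If the vector field $X$ is smooth on $[a,b]\times\R^2$, and $X$ and its first derivatives are bounded, then
\begin{equation}\label{stokes}
\int\T^{0\beta}X_\beta\,dx\,\Big|_{t=a}^{t=b}=\int_a^b\!\!\int\T^{\alpha\beta}\partial_\alpha X_\beta\,dx\,dt.
\end{equation}
In particular $\int\T^{0\beta}\,dx$ is constant in time. Moreover, for $R>0$ and $s,t\in[a,b]$,
\begin{equation}\label{speed}
\int_{|x|>R+|t-s|}e(t,x)\,dx\le\int_{|x|>R}e(s,x)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
For classical $\phi$ and compactly supported $X$, \eqref{stokes} is the divergence theorem. It extends to all solutions by approximation, and then to all $X$ by a cutoff in space, because $\T\in C_tL^1_x$.

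For \eqref{speed}, we may assume by symmetry that $0=s<t$. Take $X_1=X_2=0$ and $X_0=\eta(|x|-t)$, where $\eta$ is smooth, non-decreasing, zero on $(-\infty,R]$ and eventually equal to $1$. The integrand on the right of \eqref{stokes} is $\eta'\,(p\cdot x/|x|-e)\le0$. Now let $\eta$ tend to the indicator function of $(R,\infty)$.
\end{proof}

\section{Compactness or concentration}\label{setup}

Suppose that Conjecture \ref{conj2} is false. Claim \ref{minimal} gives an almost periodic maximal development $\phi:I\to\Energy$ of energy $E>0$. After reversing and translating time, we may assume that
\begin{equation}\label{cases}
\text{either $I$ is bounded, or $[1,\infty)\subset I$.}
\end{equation}
Define the constant vector $V=(1,v)$ by
\begin{equation}\label{momentum}
\int\T^{0\beta}\,dx=EV^\beta.
\end{equation}
Choose a unit vector $\omega$ with $\omega\cdot v=|v|$, and integrate \eqref{null}. The left side gives $E(1-|v|)$, and the right side is strictly positive by Claim \ref{nondeg}. Hence
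$$|v|<1.$$

Let $K$ be a compact set witnessing the almost periodicity of $\phi$. Condition \eqref{momentum} is closed, and is invariant under translation and dilation, so we may assume that it holds throughout $K$. Set
$$\K:=\{\Trans_y\Dil_\lambda k:\ y\in\R^2,\ \lambda>0,\ k\in K\}.$$
This set is invariant under translation and dilation, and $\phi$ takes values in it. Every solution with values in $\K$ is almost periodic and satisfies \eqref{momentum}.

\begin{definition}[Concentration]
A sequence $\Phi_n\in\K$ \emph{concentrates} at $z\in\R^2$ if $\int_{|x-z|>r}e(\Phi_n)\,dx\to0$ for every $r>0$.
\end{definition}

In that case $\int\T^{0\beta}(\Phi_n)f\,dx\to EV^\beta f(z)$ for all bounded continuous $f$. Since $E>0$, the densities $e(\Phi_n)$ are then not uniformly integrable.

\begin{lemma}[Dichotomy]\label{dich}
Let $\Phi_n\in\K$, and suppose that some fixed ball $\{|x|\le R\}$ contains at least half of the energy of $\Phi_n$ for large $n$. Then a subsequence either converges to an element of $\K$ or concentrates.
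\end{lemma}

\begin{proof}
Write $\Phi_n=\Trans_{y_n}\Dil_{\lambda_n}k_n$, and pass to a subsequence with $k_n\to k\in K$. Then $e(k_n)\to e(k)$ in $L^1$. By \eqref{scale}, for large $n$ the integral of $e(k)$ over the ball of centre $-y_n/\lambda_n$ and radius $R/\lambda_n$ is at least $E/3$. As $e(k)$ is integrable, these balls can neither shrink to zero radius nor recede to infinity. Thus $\lambda_n=O(1)$ and $|y_n|\le R+O(\lambda_n)$, and we may assume that $(\lambda_n,y_n)\to(\lambda,y)$. If $\lambda>0$, then $\Phi_n\to\Trans_y\Dil_\lambda k$. If $\lambda=0$, then $\Phi_n$ concentrates at $y$.
\end{proof}

\begin{corollary}[Blowup is concentration]\label{blowup}
The set $\K$ is closed. If a maximal development $\psi$ takes values in $\K$ and its lifespan has a finite endpoint $t_*$, then $\psi[t_n]$ concentrates for some sequence $t_n\to t_*$.
\end{corollary}

\begin{proof}
A sequence in $\K$ that converges in $\Energy$ has energy densities converging in $L^1$. So Lemma \ref{dich} applies to it and concentration is impossible, which puts the limit in $\K$. For the second assertion, Lemma \ref{dich} applies to $\psi[t_n]$ by \eqref{speed}, and Claim \ref{lwp}(v) excludes convergence.
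\end{proof}

\section{A Morawetz estimate}

We need a Morawetz estimate only for solutions supported in a light cone. For these, the vertex of the multiplier can be moved a unit distance into the past.

\begin{proposition}[Morawetz estimate]\label{moraw}
Let $\psi$ be a solution on $[1,\infty)$ with $\T=0$ for $|x|>t$, and let $Z:=(t+1)\partial_t+x\cdot\nabla$. Then
$$\int_1^\infty\!\!\int|Z\psi|^2\,\frac{dx\,dt}{(t+1)^3}<\infty.$$
\end{proposition}

\begin{proof}
Put $\rho:=\sqrt{-g(Z,Z)}=\sqrt{(t+1)^2-|x|^2}$. Let $X$ be a smooth vector field, supported in $|x|\le t+\frac12$, that equals $Z/\rho$ near the support of $\T$. There we have $\partial_\alpha X_\beta=g_{\alpha\beta}/\rho+Z_\alpha Z_\beta/\rho^3$, and so by \eqref{square}
$$\T^{\alpha\beta}\partial_\alpha X_\beta=\frac{|Z\psi|^2}{\rho^3}\ge\frac{|Z\psi|^2}{(t+1)^3},\qquad
\T^{0\beta}X_\beta=\frac{x\cdot p-(t+1)e}{\rho}\le0.$$
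By \eqref{stokes}, the integral over any interval $[1,b]$ is at most the finite quantity $-\int\T^{0\beta}X_\beta\,dx|_{t=1}$.
\end{proof}

\section{The non-self-similar case}

The goal of this section is

\begin{proposition}[No concentration at two times]\label{twice}
Let $\phi_n:[a_n,b_n]\to\K$ be solutions, where $a_n$ and $b_n$ converge to distinct finite limits. Then $\phi_n[a_n]$ and $\phi_n[b_n]$ do not both concentrate.
\end{proposition}

We first remove the requirement in Claim \ref{liouville}(i) that the solution be global.

\begin{lemma}[No travelling solutions]\label{notravel}
No maximal development $\psi$ with values in $\K$ is travelling with velocity $v$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma_{\alpha\beta}V^\alpha V^\beta\equiv0$. As $\Gamma$ is positive semi-definite, $\Gamma_{\alpha\beta}V^\beta\equiv0$, so $\T^{\alpha\beta}V_\beta$ is a multiple of $V^\alpha$. The component $\alpha=0$ identifies the multiple:
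$$\T^{\alpha\beta}V_\beta=-qV^\alpha,\qquad q:=e-v\cdot p.$$
The right side of \eqref{stokes} therefore vanishes for $X=f(x-vt)V$ with any test function $f$. Thus $q(t,x+vt)$ does not depend on $t$. Since $(1-|v|)e\le q$, the densities $e(t)$ are uniformly integrable. By Corollary \ref{blowup} the lifespan of $\psi$ is $\R$, and Claim \ref{liouville}(i) contradicts $E>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twice}]
Suppose that both sequences concentrate. Using the symmetries, we may assume that $[a_n,b_n]=[0,1]$, that $\phi_n[0]$ concentrates at $0$, and that $\phi_n[1]$ concentrates at some point $z$. By \eqref{speed}, the energy of $\phi_n[t]$ in $|x|>2$ tends to zero uniformly for $t\in[0,1]$.

Fix $j\in\{1,2\}$ and $\beta\in\{0,1,2\}$. Apply \eqref{stokes} with the single non-zero component $X_\beta=f(x)$, where $f$ is a test function equal to $x^j$ on $|x|\le2+|z|$. This gives
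\begin{equation}\label{virial}
\int_0^1\!\!\int\T^{j\beta}(\phi_n)\,dx\,dt\to Ez^jV^\beta.
\end{equation}
When $\beta=0$ the left side equals $Ev^j$, so $z=v$. Combining \eqref{virial} with \eqref{momentum}, we find that
$$\int_0^1\!\!\int\T^{\alpha\beta}(\phi_n)\,dx\,dt\to EV^\alpha V^\beta$$
for all $\alpha,\beta$. Let $D:=\int|V\phi|^2\,dx$, which is a non-negative continuous function on $\Energy$, invariant under translation and dilation. By \eqref{square},
$$\int_0^1D(\phi_n[t])\,dt\to E\,g(V,V)^2-g(V,V)\,E\,g(V,V)=0.$$

Next we rescale around a good time. Let $F_n(t):=D(\phi_n[t])$ on $[0,1]$, extended by zero, and let $MF_n$ be its uncentred Hardy--Littlewood maximal function. The weak type inequality $|\{MF_n>\delta\}|\le C\|F_n\|_{L^1}/\delta$ provides times $t_n\in[\frac13,\frac23]$ with $MF_n(t_n)\to0$. Write $\phi_n[t_n]=\Trans_{y_n}\Dil_{\lambda_n}k_n$, and pass to a subsequence with $k_n\to k\in K$. Let $\psi_n$ and $\psi$ be the maximal developments of $k_n$ and $k$ from time $0$. Then
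\begin{equation}\label{rescaled}
\phi_n[t_n+\lambda_ns]=\Trans_{y_n}\Dil_{\lambda_n}(\psi_n[s])\quad\text{whenever }t_n+\lambda_ns\in[0,1].
\end{equation}

Let $J$ be a compact interval in the lifespan of $\psi$, with $0$ in its interior, so that $\psi_n\to\psi$ uniformly on $J$. We assert that $t_n+\lambda_nJ\subset[0,1]$ for large $n$. If not, then along a subsequence $t_n+\lambda_ns_n=i$, for a fixed $i\in\{0,1\}$ and a convergent sequence $s_n\in J$. Then $\lambda_n\ge1/(3|J|)$, and $\psi_n[s_n]$ converges. By \eqref{rescaled} and \eqref{scale} the energy densities of $\phi_n[i]$ are uniformly integrable, which contradicts concentration.

So \eqref{rescaled} holds on all of $J$ for large $n$. As $\K$ is closed, $\psi$ takes values in $\K$ on $J$. Also
$$\int_JD(\psi[s])\,ds=\lim_{n\to\infty}\frac1{\lambda_n}\int_{t_n+\lambda_nJ}F_n\,dt\le|J|\lim_{n\to\infty}MF_n(t_n)=0.$$
Since $J$ was arbitrary, $\psi$ contradicts Lemma \ref{notravel}.
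\end{proof}

\section{The self-similar case}

Proposition \ref{twice} forces any solution in $\K$ that exists for all large times to spread at the self-similar rate, in the following sense.

\begin{lemma}[Rescaling at infinity]\label{blowdown}
Let $u:[1,\infty)\to\K$ be a solution. Along a subsequence of the integers $n$, the solutions $u_n:=\Dil_{1/n}u$ converge locally uniformly on $(0,\infty)$ to a solution $\psi:(0,\infty)\to\K$ with $\T=0$ for $|x|>t$.
\end{lemma}

\begin{proof}
Put $\Phi_\tau:=\Dil_{1/\tau}(u[\tau])$ for $\tau\ge1$. For each $\eps>0$, \eqref{speed} gives
\begin{equation}\label{outside}
\int_{|x|>1+\eps}e(\Phi_\tau)\,dx\le\int_{|x|>\eps\tau}e(u[1])\,dx\to0\quad\text{as }\tau\to\infty.
\end{equation}
So Lemma \ref{dich} applies to $\Phi_{\tau_n}$ whenever $\tau_n\to\infty$. The solutions $\Dil_{1/\tau_n}u$ on $[1/\tau_n,1]$ have initial values $\Dil_{1/\tau_n}(u[1])$, which concentrate at the origin. By Proposition \ref{twice}, no subsequence of their final values $\Phi_{\tau_n}$ concentrates. Hence the continuous curve $\tau\mapsto\Phi_\tau$ lies in a compact set $L\subset\K$.

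Pass to a subsequence along which $u_n[1]=\Phi_n$ converges, and let $\psi$ be the maximal development of the limit from time $1$. For $t>0$ in the lifespan of $\psi$, Claim \ref{lwp}(iv) gives
$$\Dil_{1/t}(\psi[t])=\lim_{n\to\infty}\Phi_{nt}\in L.$$
By Claim \ref{lwp}(v), the lifespan has no endpoint in $(0,\infty)$, so it contains $(0,\infty)$. The convergence follows from Claim \ref{lwp}(iv), and the support property from \eqref{outside}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi:I\to\K$ be the counterexample of Section \ref{setup}. If $I$ were bounded, then by Corollary \ref{blowup} $\phi$ would concentrate along sequences tending to both endpoints, contrary to Proposition \ref{twice}. So $[1,\infty)\subset I$ by \eqref{cases}.

Apply Lemma \ref{blowdown} to $\phi$ to obtain $\psi$. Apply it again to $\psi$ to obtain a limit $\chi:(0,\infty)\to\K$ of $\psi_n:=\Dil_{1/n}\psi$. For $0<a<b$, a change of variables and Proposition \ref{moraw} give
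$$\int_a^b\!\!\int\big|\big((t+\tfrac1n)\partial_t+x\cdot\nabla\big)\psi_n\big|^2\frac{dx\,dt}{(t+\frac1n)^3}
=\int_{na}^{nb}\!\!\int|Z\psi|^2\frac{dx\,dt}{(t+1)^3}\to0.$$
The tensors $\T(\psi_n)$ are supported in $|x|\le t$ and converge to $\T(\chi)$ in $C_tL^1_x$ on $[a,b]$. We may therefore pass to the limit, and conclude that $|(t\partial_t+x\cdot\nabla)\chi|^2\equiv0$.

Thus $\Rev\chi$ is an almost periodic self-similar solution on $(-\infty,0)$ with energy $E>0$. This contradicts Claim \ref{liouville}(ii), and the theorem is proved.
\end{proof}

\end{document}
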